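# Sharp limit theorems for the TFT-bootstrap: Necessary and sufficient conditions and Gaussian approximation at all scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** The time frequency toggle (TFT) bootstrap of Kirch and Politis resamples the Fourier coefficients of a time series and transforms them back. We determine when its partial sums obey a functional central limit theorem. Under a weak condition on the bootstrap variances and no other moment assumption, we give a necessary and sufficient condition for every resample size. The residual-based, wild and local bootstraps satisfy it for large classes of processes with finite variance. However, the residual-based bootstrap can fail at full resample size, contrary to a suggestion of Kirch and Politis. We then strengthen weak convergence to a Gaussian approximation that is uniform over all events described by linear inequalities, each involving a bounded number of partial sums. This holds under an $L^2\log L$ condition, which is optimal among moment conditions. Applications to multiscale and extreme-value change-point statistics are given.

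## 1. Introduction

Resampling in the frequency domain goes back to Hurvich and Zeger [12] and Franke and Härdle [9]. Most of the literature, including the recent work of Meyer, Paparoditis and Kreiss [21], Bertail and Dudek [3] and Rademacher, Kreiss and Paparoditis [24], concerns functionals of the periodogram. Change-point and unit-root statistics depend on partial sums instead, and require replicates in the time domain. Kirch [13] obtained such replicates by permuting Fourier coefficients. The TFT-bootstrap of Kirch and Politis [14] also reproduces the covariance structure.

The main result of [14], Theorem 3.1 there, is a functional central limit theorem (FCLT) for the first $m$ out of $T$ bootstrap observations. To our knowledge it has not been sharpened since. It leaves two questions open.

- *Which assumptions are needed?* The theorem covers $m/T\to0$ and $m=T$. It requires bounded fourth moments and, for $m=T$, uniform asymptotic normality of all bootstrap coefficients. Remark 3.2 of [14] suggests that normality is superfluous and recommends $m=T$ in any case.
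- *Which statistics are covered?* Weak convergence does not control maxima that are attained on short intervals. Remark 6.1 of [14] notes that extreme-value statistics require stronger results.

Theorem 3.1 below answers the first question. For $m/T\to0$ the FCLT is equivalent to a Lindeberg condition on the lowest $O(T/m)$ frequencies. For $m/T\to\theta>0$ it is equivalent to asymptotic normality of each fixed coefficient. The latter can fail for the residual-based bootstrap of a stationary ergodic process (Theorem 4.2).

Theorem 3.2 addresses the second question. It approximates boundary crossing probabilities by Gaussian ones, uniformly in the boundaries and down to single observations. The closest results we know are of two kinds. Davis and Mikosch [7] and Lin and Liu [16] treat one particular maximum of a Fourier transform, that of the periodogram. An $L^2\log L$ condition was conjectured to suffice for that problem in [7], and slightly more was proved in [16]. High-dimensional central limit theorems treat general polytopes (see [4], and [5, 17] for recent rates). They do not apply directly here, because the low frequencies contribute summands of order one. We use the smoothing method of [4] on one block of frequencies at a time. To reach the optimal moment condition we add a derivative bound for Gaussian probabilities, which we derive from a theorem of Mansour [18] on Boolean functions.

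Section 2 recalls the procedure and Section 3 states the limit theorems. Section 4 verifies their assumptions for three resampling schemes. Applications follow in Section 5, conclusions in Section 6 and all proofs in Section 7.

## 2. Description of the bootstrap

We observe $V(1),\dots,V(T)$ and assume the following throughout.

**Assumption $\mathcal P$.** The process $V$ is stationary with mean $\mu$ and has a continuous spectral density $f$ with $\tau^2:=2\pi f(0)>0$.

Let $\lambda_j=2\pi j/T$, $N=\lfloor (T-1)/2\rfloor$ and
$$w(j)=x(j)+\mathrm iy(j)=T^{-1/2}\sum_{t=1}^T(V(t)-\bar V_T)e^{-\mathrm it\lambda_j},\qquad j\in\mathbb Z.$$
Given bootstrap coefficients $x^*(k),y^*(k)$, $1\le k\le N$, the TFT-sample and its partial sums are
$$Z^*(t)=\frac2{\sqrt T}\sum_{k=1}^N\bigl(x^*(k)\cos(t\lambda_k)-y^*(k)\sin(t\lambda_k)\bigr),\qquad S^*(t)=\sum_{l=1}^tZ^*(l).$$
Note that $S^*(0)=S^*(T)=0$. Stars on $P$, $E$ and $\operatorname{var}$ denote conditioning on the data. We write
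$$\xi_{2k-1}=x^*(k),\qquad \xi_{2k}=y^*(k),\qquad \sigma_\nu^2=\operatorname{var}^*\xi_\nu,\qquad f_\nu=f(\lambda_{\lceil\nu/2\rceil}).$$
The letters $g,g_1,g_2,\dots$ denote independent standard normal variables. Three schemes are studied in [14]. The first two use a spectral density estimator $\widehat f$.

**Residual-based bootstrap (RB).** Standardize the $2N$ residuals $x(j)/(\pi\widehat f(\lambda_j))^{1/2}$ and $y(j)/(\pi\widehat f(\lambda_j))^{1/2}$, $1\le j\le N$, to empirical mean 0 and variance 1. Draw $s^*_\nu$ from them with replacement and let $\xi_\nu=(\pi\widehat f_\nu)^{1/2}s_\nu^*$.

**Wild bootstrap (WB).** Let $\xi_\nu=(\pi\widehat f_\nu)^{1/2}g_\nu$.

**Local bootstrap (LB).** Independently for each $\nu$, draw $J$ with $P(J=s)=p_{s,T}$. With $k=\lceil\nu/2\rceil$, choose $x(k+J)$ or $y(k+J)$ with probability $1/2$ each, and subtract the conditional mean. We assume $p_{s,T}\le C/(Th_T)$, and $p_{s,T}=0$ for $|s|>CTh_T$, where $h_T\to0$ and $Th_T\to\infty$. The uniform and Bartlett–Priestley kernels give such weights.

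## 3. Limit theorems for the bootstrap sample

We first recall the meta-assumptions of [14]. Here $d_2$ is the Mallows distance.

**Assumption $\mathcal B.1$.** Given the data, the $\xi_\nu$ are independent and centered.

**Assumption $\mathcal B.2$.** $\max_\nu|\sigma_\nu^2-\pi f_\nu|=o_P(1)$.

**Assumption $\mathcal B.3$.** $\max_\nu E^*\xi_\nu^4\le C+o_P(1)$.

**Assumption $\mathcal B.4$.** $\max_\nu d_2(\mathcal L^*(\xi_\nu),N(0,\pi f_\nu))=o_P(1)$.

Let $m\le T$ and $m\to\infty$. Our first theorem uses only $\mathcal B.1$ and an averaged version of $\mathcal B.2$.

**Assumption $\mathcal B.5$.** For some $\gamma\in(1,2)$,
$$\frac mT\sum_{\nu=1}^{2N}\frac{|\sigma_\nu^2-\pi f(0)|}{(1+m\nu/T)^\gamma}=o_P(1).$$

Since $f$ is bounded and continuous, $\mathcal B.2$ implies $\mathcal B.5$ for every such $\gamma$.

**Theorem 3.1.** *Let $\mathcal B.1$ and $\mathcal B.5$ hold, and let $m/T\to\theta\in[0,1]$. Let $W_\theta$ be the continuous centered Gaussian process with covariance $\min(u,v)-\theta uv$. Consider the assertion that, given the data and in probability,*
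$$\Bigl\{\frac{S^*(\lfloor mu\rfloor)}{\tau\sqrt m}:0\le u\le1\Bigr\}\xrightarrow{D[0,1]}W_\theta. \tag{3.1}$$

*(a) If $\theta=0$, then (3.1) holds if and only if*
$$\frac mT\sum_{\nu\le MT/m}E^*\bigl[\xi_\nu^21\{\xi_\nu^2>\varepsilon T/m\}\bigr]=o_P(1)\quad\text{for all }M,\varepsilon>0. \tag{L}$$

*(b) If $\theta>0$, then (3.1) holds if and only if*
$$\mathcal L^*(\xi_\nu)\to N(0,\pi f(0))\quad\text{weakly, in probability, for every fixed }\nu. \tag{N}$$

*Whenever (3.1) holds, the linearly interpolated process converges in every Hölder norm of order less than $1-\gamma/2$.*

**Remark 3.1.** Assumption $\mathcal B.3$ implies (L), and $\mathcal B.4$ implies (N). Hence both parts of Theorem 3.1 of [14] are special cases. Under $\mathcal B.2$ all Hölder orders below $1/2$ are obtained.

We turn to the uniform approximation. Fix $q\ge2$. A *contrast* of a path $S$ is an expression
$$\sum_{i=1}^qc_iS(t_i),\qquad t_i\in\{0,\dots,T-1\},\quad c_i\in\mathbb R,\quad \sum_ic_i=0.$$
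Since $S(0)=0$, every linear combination of $q-1$ partial sums is a contrast. Let $\mathcal A_q$ consist of all sets of paths defined by an arbitrary family of inequalities "contrast $\le$ constant". Put
$$\rho_q(S,S')=\sup_{A\in\mathcal A_q}|P^*(S\in A)-P^*(S'\in A)|.$$
This bounds the Kolmogorov distance for every maximum of contrasts, with any weights and centering constants, which may depend on $T$. For $q=2$ it covers $\max_tZ^*(t)$, all weighted CUSUM and scan statistics, and the statistic of Dümbgen and Spokoiny [8] with indicator kernel. For $q=3$ it covers moving sum statistics over all bandwidths and CUSUM statistics over all subintervals.

**Assumption $\mathcal B.6$.** There are variables $\zeta_T\ge0$ with $P^*(|\xi_\nu|>x)\le P^*(\zeta_T>x)$ for all $\nu$ and $x$, such that
$$E^*\bigl[\zeta_T^2\log\zeta_T\,1\{\zeta_T>M_T\}\bigr]=o_P(1)\quad\text{whenever }M_T\to\infty.$$

By Markov's inequality, $\mathcal B.6$ follows from
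$$\max_\nu E^*|\xi_\nu|^p=O_P(1)\quad\text{for some }p>2, \tag{3.2}$$
and in particular from $\mathcal B.3$.

**Theorem 3.2.** *Let $\mathcal B.1$ and $\mathcal B.2$ hold. Assume either $\mathcal B.6$ and $\min f>0$, or (3.2). Let $G^*$ be the partial sum process built from the coefficients $\sigma_\nu g_\nu$, and fix $q\ge2$.*

*(a) We have $\rho_q(S^*,G^*)=o_P(1)$ if and only if (N) holds.*

*(b) Suppose that $\min f>0$ and*
$$\max_\nu|\sigma_\nu^2-\pi f_\nu|=o_P(1/\log T). \tag{3.3}$$
*Then $G^*$ may be replaced in (a) by the process $G_f$ built from $(\pi f_\nu)^{1/2}g_\nu$, whose law does not depend on the data.*

In particular, $\rho_q(S^*,G^*)=o_P(1)$ under the assumptions used in [14] for the Brownian bridge limit. Proposition 7.1 gives a finite-sample bound. The next result shows that the exponents in our conditions cannot be improved.

**Proposition 3.1.** *Let $f\equiv1/(2\pi)$.*

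*(a) Theorem 3.1(b) is false if $\gamma=2$ is allowed in $\mathcal B.5$.*

*(b) There are coefficients satisfying $\mathcal B.1$, $\mathcal B.4$, $\sigma_\nu^2=\pi f_\nu$ and $\sup_{T,\nu}E^*\xi_\nu^2\log(e+|\xi_\nu|)<\infty$, for which $\liminf\rho_2(S^*,G^*)>0$. Hence $x^2\log x$ cannot be replaced in $\mathcal B.6$ by any function of smaller order.*

*(c) In (3.3), $o_P$ cannot be replaced by $O_P$.*

## 4. Validity of the meta-assumptions

For RB and WB we assume, as in [14], that
$$\sup_\lambda|\widehat f(\lambda)-f(\lambda)|=o_P(1). \tag{4.1}$$
Let $\mathcal F_t=\sigma(V(s):s\le t)$ and $\mathcal F_{-\infty}=\bigcap_t\mathcal F_t$.

**Theorem 4.1.** *Let $V$ be strictly stationary and ergodic. Then (3.1) holds for every $\theta\in[0,1]$ in each of the following cases.*

*(a) WB is used.*

*(b) RB is used, $\min f>0$ and $E(V(0)\mid\mathcal F_{-\infty})=\mu$.*

*(c) LB is used, and there are square integrable ergodic martingale differences $D_t$, jointly stationary with $V$, such that*
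$$E\Bigl(\sum_{t=1}^n(V(t)-\mu-D_t)\Bigr)^2=o(n). \tag{4.2}$$

**Remark 4.1.** The regularity condition in (b) is that of Peligrad and Wu [23]. It holds for all strongly mixing processes and all causal functions of i.i.d. sequences, without any rate. Condition (4.2) follows from the summability of projections assumed in [14], Assumption $\mathcal P.5$. Neither case requires the conditions on squared periodograms used in [14].

Theorem 4.1 of [14] verifies $\mathcal B.3$, and hence $\mathcal B.6$, for all three schemes under its assumptions. For RB in case (b), Markov's inequality shows that $\sup_{j,T}E|w(j)|^p<\infty$ for some $p>2$ suffices for (3.2).

The regularity condition in (b) cannot be omitted.

**Theorem 4.2.** *There is a strictly stationary ergodic process which satisfies the FCLT, has $\min f>0$, and whose autocovariances vanish beyond lag one, with the following property. For every estimator satisfying (4.1), RB fulfills $\mathcal B.1$–$\mathcal B.3$, but (3.1) fails for every $\theta>0$.*

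For this process the bootstrap FCLT holds when $m/T\to0$ and fails when $m=T$.

## 5. Some applications

In this section we assume $\mathcal B.1$, $\mathcal B.6$, (3.3), $\min f>0$, and $|f(\lambda)-f(0)|=O(|\lambda|^\alpha)$ for some $\alpha>0$.

### 5.1. Multiscale statistics

Let $S(t)=\sum_{l\le t}(V(l)-\bar V_T)$. Sums of a few observations are not approximately normal, and this affects multiscale statistics (see Köhne and Mies [15]). A comparison with the data therefore needs a minimal scale. Define $\mathcal A_q(n)$ like $\mathcal A_q$, using only contrasts with at most $q$ points $t_i$ that are mutually at least $n$ apart modulo $T$.

**Theorem 5.1.** *Assume (N). Suppose that for some $p>2$ the data can be coupled with Wiener processes $W^{(T)}$ so that*
$$\max_{t\le T}\Bigl|\sum_{l\le t}(V(l)-\mu)-\tau W^{(T)}(t)\Bigr|=o_P(T^{1/p}). \tag{5.1}$$
*Then, with $n_T=T^{2/p}\log T$,*
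$$\sup_{A\in\mathcal A_q(n_T)}|P^*(S^*\in A)-P(S\in A)|=o_P(1).$$

Berkes, Liu and Wu [2] prove (5.1) for many nonlinear processes. The theorem gives bootstrap consistency for all maxima of such contrasts simultaneously, whether or not they have a limit distribution.

### 5.2. Extreme-value change-point statistics

Let $a_T=(2\log\log T)^{1/2}$ and $b_T=2\log\log T+\frac12\log\log\log T-\frac12\log\pi$.

**Theorem 5.2.** *Whether or not (N) holds, for every real $x$,*
$$P^*\Bigl(a_T\max_{1\le t<T}\frac{|S^*(t)|}{\tau\sqrt{t(1-t/T)}}-b_T\le x\Bigr)\xrightarrow{P}\exp(-2e^{-x}).$$

This is the Darling–Erdős limit of the likelihood ratio statistic for a change in the mean [6].

## 6. Conclusions

The back-transformation makes the contribution of the high frequencies Gaussian, uniformly over all scales. It does not do so for the lowest frequencies, and at full resample size the FCLT holds exactly when these are already asymptotically normal. Assumption $\mathcal B.6$ is optimal among moment conditions, but we do not claim that it is necessary for each individual scheme. We have not optimized the rate in Proposition 7.1, and long memory is not covered.

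## 7. Proofs

Constants $c,C>0$ may change from line to line and do not depend on $T$. Define real functions $\psi_1,\dots,\psi_{T-1}$ on $[0,1]$ by
$$\psi_{2k}(u)+\mathrm i\psi_{2k-1}(u)=\frac{e^{\mathrm i\pi k/T}(e^{2\pi\mathrm iku}-1)}{T\sin(\pi k/T)}, \tag{7.1}$$
and let $X_\eta=\sum_\nu\eta_\nu\psi_\nu$. For even $T$, put $\xi_{T-1}=0$. Summing a geometric series gives $S^*(t)=\sqrt T X_\xi(t/T)$. Since $2k\le T\sin(\pi k/T)\le\pi k$, we have, with $k=\lceil\nu/2\rceil$,
$$|\psi_\nu(u)-\psi_\nu(v)|\le\pi\min(|u-v|,1/\nu),\qquad \psi_\nu(i/k)=0\quad(0\le i\le k). \tag{7.2}$$
Let $B$ be a Brownian bridge. Fourier inversion of centered Gaussian white noise shows that
$$X_\eta\stackrel{\mathcal L}{=}B\ \text{ on }\{0,1/T,\dots,1\}\quad\text{if }\eta_\nu=g_\nu/\sqrt2\ (\nu\le2N)\text{ and, for even }T,\ \eta_{T-1}=g_{T-1}/2. \tag{7.3}$$

### 7.1. The functional limit theorem

Let $[\,\cdot\,]_\alpha$ be the Hölder seminorm on $[0,1]$. The following lemma uses the classical symmetrization of random Fourier series (see Marcus and Pisier [19]).

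**Lemma 7.1.** *Let the $\eta_\nu$ be independent and centered, $0<\alpha<\beta\le1$ and $0<\vartheta\le1$. Then*
$$E\bigl[\vartheta^{-1/2}X_\eta(\vartheta\,\cdot)\bigr]_\alpha^2\le C_{\alpha,\beta}\,\vartheta\sum_\nu(1+\vartheta\nu)^{2\beta-2}E\eta_\nu^2.$$

*Proof.* At the cost of a factor 4, multiply the $\eta_\nu$ by independent random signs. Condition on $\eta$ and let $Q=\vartheta\sum_\nu(1+\vartheta\nu)^{2\beta-2}\eta_\nu^2$. For $s\le1$,
$$\min(\vartheta s,1/\nu)\le2\vartheta s^\beta(1+\vartheta\nu)^{\beta-1}.$$
By (7.2) and Khintchine's inequality, an increment over a length $s$ has conditional $L^p$-norm at most $C_pQ^{1/2}s^\beta$. Take $p\ge2$ with $1/p<\beta-\alpha$. Kolmogorov's continuity criterion bounds the conditional second moment of the seminorm by $CQ$. Now take expectations. ∎

**Proof of Theorem 3.1.** By passing to almost surely convergent subsequences, we may treat the laws of the $\xi_\nu$ as nonrandom. Put $\vartheta=m/T$.

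*Tightness.* We have $\vartheta\sum_\nu(1+\vartheta\nu)^{-\gamma}\le1/(\gamma-1)$. Lemma 7.1 with $\beta=1-\gamma/2$ and $\mathcal B.5$ therefore show that $Y=\vartheta^{-1/2}X_\xi(\vartheta\,\cdot)$ satisfies $E[Y]_\alpha^2=O(1)$ for all $\alpha<1-\gamma/2$. The process $Y_m(u)=m^{-1/2}S^*(\lfloor mu\rfloor)$ equals $Y(\lfloor mu\rfloor/m)$, so it differs from $Y$ by at most $[Y]_\alpha m^{-\alpha}$. Its linear interpolation has seminorm at most $3[Y]_\alpha$. Compact embedding of Hölder spaces gives tightness in all the topologies claimed.

*Covariances.* Write $Y_m(u)=\sum_\nu a_\nu(u)\xi_\nu$ with $a_\nu(u)=\vartheta^{-1/2}\psi_\nu(\lfloor mu\rfloor/T)$. By (7.2),
$$a_\nu(u)^2\le C\vartheta(1+\vartheta\nu)^{-2}. \tag{7.4}$$
By $\mathcal B.5$, replacing each $\sigma_\nu^2$ by $\tau^2/2$ changes the covariances by $o(1)$. So by (7.3) they converge to those of $\tau W_\theta$. Moreover, the terms with $\nu>M/\vartheta$ have total variance at most $CM^{\gamma-2}$.

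*Sufficiency.* In a linear combination of values of $Y_m$, it now suffices to consider the terms with $\nu\le M/\vartheta$. If $\theta=0$, they satisfy Lindeberg's condition by (7.4) and (L). If $\theta>0$, their number is bounded, and by (N) they are asymptotically normal with the correct variances. Letting $M\to\infty$ gives convergence of the finite-dimensional distributions.

*Necessity for $\theta=0$.* Fix $0<\delta<1\le M$ and let $u=1/(2M)$. By (7.4) and $\mathcal B.5$, $\max_\nu a_\nu(u)^2\sigma_\nu^2\to0$. Feller's converse theorem shows that the variables $a_\nu(u)\xi_\nu$ satisfy Lindeberg's condition. For $\delta\le\vartheta\nu\le M$ we have $k/T\to0$, and the angle $2\pi k\lfloor mu\rfloor/T$ lies within $o(1)$ of $[\pi\delta/(2M),\pi/2]$. Hence $|a_\nu(u)|\ge c\sqrt\vartheta$ by (7.1), and these indices contribute $o(1)$ to (L). The indices with $\vartheta\nu<\delta$ contribute at most $\delta\tau^2/2+o(1)$, by $\mathcal B.5$. Let $\delta\to0$.

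*Necessity for $\theta>0$.* Fix $\nu$. Then $\sigma_\nu^2\to\pi f(0)$ by $\mathcal B.5$. Choose $u\in(0,1)$ with $a=\lim a_\nu(u)\ne0$, and write $Y_m(u)=a_\nu(u)\xi_\nu+R_T$. Any subsequential limit $(\xi,R)$ of $(\xi_\nu,R_T)$ has independent centered components, and $a\xi+R$ has the law of $\tau W_\theta(u)$. By Cramér's decomposition theorem, $\xi$ is normal or constant. By Fatou's lemma, the variances of $a\xi$ and $R$ are at most the limits of the corresponding variances. The sums of the variances agree, so both inequalities are equalities. Thus $\xi\sim N(0,\pi f(0))$. ∎

### 7.2. Geometry of contrasts

We identify a path with its coefficient vector in $\mathbb R^{T-1}$. A set in $\mathcal A_q$ is then an intersection of half-spaces $\{\eta:\langle a,\eta\rangle\le b\}$ with normals
$$a_\nu=\sum_{i=1}^qc_i\psi_\nu(u_i),\qquad u_i=t_i/T,\quad\sum_ic_i=0. \tag{7.5}$$
The class $\mathcal A_q$ is translation invariant. If the coordinates outside a set $\mathcal J$ are fixed, the resulting section is an intersection of half-spaces whose normals are the vectors (7.5) restricted to $\mathcal J$. A zero normal either imposes no constraint or makes the section empty, so such normals can be ignored.

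By (7.1),
$$a_{2k}+\mathrm ia_{2k-1}=\frac{e^{\mathrm i\pi k/T}\chi(k)}{T\sin(\pi k/T)},\qquad\chi(k)=\sum_{i=1}^qc_ie^{2\pi\mathrm iku_i}. \tag{7.6}$$
The following inequality of Turán type shows that no coordinate dominates a block.

**Lemma 7.2.** *Let $I\subset I'$ be intervals of integers with $|I|\ge4q$ and $|I'|\le M|I|$. Then*
$$\max_{k\in I'}|\chi(k)|^2\le\frac{C_{q,M}}{|I|}\sum_{k\in I}|\chi(k)|^2.$$

*Proof.* For an integer $r$, the sequence $j\mapsto\chi(k+jr)$ satisfies the recurrence with characteristic polynomial $\prod_i(z-e^{2\pi\mathrm iru_i})$. The constant term of this polynomial has modulus one, so
$$|\chi(k)|\le2^q\max_{1\le j\le q}|\chi(k+jr)|.$$
For $k\in I$ there are at least $c|I|$ values of $r$ with $k+r,\dots,k+qr\in I$. Squaring and averaging over them proves the claim for $I'=I$. The same inequality bounds $|\chi(k)|$ by $2^q\max_I|\chi|$ when $k$ is within $|I|/q$ of $I$. A bounded number of such enlargements covers $I'$. ∎

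If $A$ is defined by inequalities $\langle v,x\rangle\le b$ with unit normals $v$, let $A^\varepsilon$ be obtained by replacing every $b$ by $b+\varepsilon$. We use two known results.

- *Nazarov's inequality* ([4], Lemma A.1). If $Y$ is Gaussian in $\mathbb R^L$ with all variances at least $c$, then for all $b\in\mathbb R^L$ and $\varepsilon>0$,
$$P(Y\le b+\varepsilon)-P(Y\le b)\le C\varepsilon\sqrt{\log(2L)}.$$
- *Warren's bound* [26]. A family of $L$ real polynomials of degree at most $D$ in $l$ variables has at most $(C_lDL)^l$ sign patterns. Patterns with zeros are included by adding and subtracting a small constant from each polynomial.

Products of vectors are taken coordinatewise, and $\mathbf g=(g_\nu)_{\nu\in\mathcal J}$.

**Lemma 7.3.** *Let $n\ge2$, $\mathcal J\subset\{1,\dots,n\}$ and $s\in\mathbb R^{\mathcal J}$. Let $\mathcal U$ be the set of unit vectors $sa/\|sa\|$, where $a$ is as in (7.5), restricted to $\mathcal J$. Let $A$ be an intersection of half-spaces with normals in $\mathcal U$. The following hold with constants depending only on $q$.*

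*(a) There are at most $n^C$ of these half-spaces whose intersection $\Pi$ satisfies*
$$\Pi^{-1/n}\cap\{\|x\|\le n\}\subset A\subset\Pi.$$

*(b) $P(\sup_{v\in\mathcal U}|\langle v,\mathbf g\rangle|>C\sqrt{\log n})\le2/n$.*

*(c) $P(\mathbf g\in A^\varepsilon)-P(\mathbf g\in A)\le C(\varepsilon+1/n)\sqrt{\log n}$ for $\varepsilon>0$.*

*Proof.* Put $z_i=\tan(\pi u_i-1)$, which is finite since $u_i$ is rational. Then $P_\nu=s_\nu a_\nu\prod_i(1+z_i^2)^n$ is a polynomial of degree at most $2qn+1$ in the $2q$ variables $c_i,z_i$. The signs of the polynomials
$$P_\nu,\qquad P_\nu^2-j^2n^{-8}\sum_{\nu'\in\mathcal J}P_{\nu'}^2\qquad(\nu\in\mathcal J,\ 1\le j\le n^4)$$
determine each coordinate of $sa/\|sa\|$ to within $n^{-4}$. By Warren's bound, $\mathcal U$ splits into at most $n^C$ classes of diameter at most $n^{-3}$.

In each class that occurs in $A$, select an inequality whose constant $b$ is within $n^{-2}$ of the infimum over that class. If the infimum is $-\infty$, select one with $b<-n$. On the ball $\|x\|\le n$, the values $\langle v,x\rangle$ within a class differ by at most $n^{-2}$. This proves (a).

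Since $P(\|\mathbf g\|>n)\le1/n$, a union bound over the classes gives (b). Part (c) follows from (a) and Nazarov's inequality. ∎

**Lemma 7.4.** *Let $\eta,\eta'$ have independent coordinates, with equal laws outside $\mathcal J\subset\{1,\dots,n\}$. On $\mathcal J$ let $\eta=s\mathbf g$ and $\eta'=s'\mathbf g$, with all $s_\nu>0$. Suppose that every normal $a$ of $A\in\mathcal A_q$, restricted to $\mathcal J$, satisfies $\|(s'-s)a\|\le\delta\|sa\|$. Then*
$$|P(\eta\in A)-P(\eta'\in A)|\le C(\delta\log n+n^{-1/2}).$$

*Proof.* Condition on the coordinates outside $\mathcal J$. By Lemma 7.3(b) with weights $s'-s$, outside an event of probability $2/n$,
$$|\langle a,(s'-s)\mathbf g\rangle|\le C\delta\sqrt{\log n}\,\|sa\|$$
for all normals of $A$. Apply Lemma 7.3(c) with weights $s$ and $\varepsilon=C\delta\sqrt{\log n}$, once to the section and once to the section shrunk by $\varepsilon$. ∎

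### 7.3. A derivative bound

Let $F:\{\pm1\}^k\to\{0,1\}$ be a product of $\{0,1\}$-valued functions, each depending on at most $q$ coordinates. Let $\widehat F(U)=E[F(\epsilon)\prod_{i\in U}\epsilon_i]$ for uniform $\epsilon$. The function $1-F$ has a disjunctive normal form of width $q$. Mansour [18] deduced from Håstad's switching lemma that for such functions
$$\sum_{|U|\le r}|\widehat F(U)|\le C_{q,r}, \tag{7.7}$$
whatever $k$ and the number of factors (see also [22], Section 4.4). We transfer this to Gaussian space. For rectangles, that is, for $q=1$, bounds of the following kind appear in Anderson, Hall and Titterington [1].

**Lemma 7.5.** *Let $A\subset\mathbb R^k$ be an intersection of closed sets, each depending on at most $q$ coordinates. Let $\varphi(x)=P((g_1+x,\dots,g_k+x)\in A)$. Then*
$$\|\varphi^{(r)}\|_\infty\le C_{q,r}(\log ek)^{r/2}.$$

*Proof.* By translation it suffices to consider $x=0$. For a multi-index $\alpha$, let $H_\alpha(\mathbf g)=\prod_iH_{\alpha_i}(g_i)$ be the product of Hermite polynomials. Differentiating the density gives
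$$\varphi^{(r)}(0)=\sum_{|\alpha|=r}\frac{r!}{\alpha!}E[1_A(\mathbf g)H_\alpha(\mathbf g)].$$
Take independent copies $\mathbf g^+,\mathbf g^-$ and put $F(\epsilon)=1_A(g_1^{\epsilon_1},\dots,g_k^{\epsilon_k})$. For every value of the two copies, $F$ satisfies (7.7). If $U$ is the support of $\alpha$, then
$$E[\widehat F(U)H_\alpha(\mathbf g^+)]=2^{-|U|}E[1_A(\mathbf g)H_\alpha(\mathbf g)].$$
Indeed, if $\epsilon_i=-1$ for some $i\in U$, then $F(\epsilon)$ does not involve $g_i^+$, and $EH_{\alpha_i}(g_i^+)=0$. Each $U$ supports at most $C_r$ multi-indices of order $r$. Therefore
$$|\varphi^{(r)}(0)|\le C_rE\Bigl[(1+\max_i|g_i^+|)^r\sum_{|U|\le r}|\widehat F(U)|\Bigr]\le C_{q,r}(\log ek)^{r/2}.\qquad∎$$

Put $\kappa_\nu=(\log(e\nu)/\nu)^{1/2}$, and let $\mathbf e_\nu$ be the $\nu$th unit vector.

**Lemma 7.6.** *Let $\eta$ be the sum of $(s_\nu g_\nu)_{\nu\le T-1}$, with all $s_\nu^2\ge c_0>0$, and an independent random vector. For $A\in\mathcal A_q$, the function $\varphi(x)=P(\eta+x\mathbf e_\nu\in A)$ satisfies $\|\varphi^{(r)}\|_\infty\le C\kappa_\nu^r$ for $r=1,2,3$.*

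*Proof.* By (7.3), $X_\eta$ is distributed on the grid as $\sqrt{c_0}B$ plus an independent process. Let $k=\lceil\nu/2\rceil$ and
$$\phi_i=\pi^{-1}\sqrt k\,\psi_\nu1_{[(i-1)/k,\,i/k]},\qquad1\le i\le k.$$
By (7.2), these functions are Lipschitz and vanish at 0 and 1. Their derivatives are orthogonal in $L^2[0,1]$ and have norm at most one. Thus they are orthogonal elements of the unit ball of the Cameron–Martin space of $B$. It follows that $B$ is distributed as $\sum_ig_i\phi_i$ plus an independent process.

Condition on everything except these $g_i$. Each value of the path involves at most one $g_i$, so each inequality defining $A$ involves at most $q$ of them. Adding $x\psi_\nu$ to the path adds $\pi x/\sqrt{c_0k}$ to every $g_i$. Lemma 7.5 completes the proof. ∎

### 7.4. The uniform approximation

**Proposition 7.1.** *Let $\xi_1,\dots,\xi_{2N}$ be independent and centered, with variances $\sigma_\nu^2\in[c_0,C_0]$, where $c_0>0$. Let $\zeta$ stochastically dominate every $|\xi_\nu|$, and put $\Gamma=(\sigma_\nu g_\nu)$. For $1\le K\le N/2$, let $\Delta_K$ be the supremum, over closed convex sets, of the difference between the laws of the first $2K$ coordinates of $\xi$ and $\Gamma$. Then*
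$$\rho_q(\xi,\Gamma)\le\Delta_K+C(K^{-1/21}+\delta_K),\qquad\delta_K=E\bigl[\zeta^2\log\zeta\,1\{\zeta>K^{1/8}\}\bigr],$$
*where $C$ depends only on $q,c_0,C_0$.*

*Proof.* We may assume that $K$ is large and $\delta_K$ is small. Let $\Gamma^+=\Gamma$ for odd $T$. For even $T$, obtain $\Gamma^+$ by replacing the zero in coordinate $T-1$ by $g_{T-1}$. It suffices to prove the bound with $\Gamma^+$ in place of $\Gamma$. Indeed, that bound also applies to $\xi=\Gamma$, with $\Delta_K=0$ and $\zeta=\sqrt{C_0}|g|$, and the triangle inequality then gives the claim.

*Step 1: the lowest frequencies.* Sections of sets in $\mathcal A_q$ are closed and convex. Replacing $\xi_\nu$ by $\sigma_\nu g_\nu$ for $\nu\le2K$ therefore costs at most $\Delta_K$.

*Step 2: creating a Gaussian component.* For $2K<\nu\le2N$, put
$$\xi_\nu'=\xi_\nu1\{|\xi_\nu|\le\nu^{1/4}\},\qquad\xi_\nu''=\xi_\nu-\xi_\nu',\qquad s_\nu^2=\operatorname{var}\xi_\nu'.$$
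Then
$$0\le\sigma_\nu^2-s_\nu^2\le2E(\xi_\nu'')^2\le2E[\zeta^21\{\zeta>\nu^{1/4}\}], \tag{7.8}$$
so $s_\nu^2\ge c_0/2$. We replace $\xi_\nu$ by
$$\eta_\nu=s_\nu g_\nu+R_\nu,\qquad R_\nu=\xi_\nu''-E\xi_\nu'',$$
where the $g_\nu$ are independent of $\xi$.

Divide the frequencies $K<k\le N$ into blocks $n<k\le n'$ with $2n\le n'\le4n$. For even $T$, add coordinate $T-1$ to the last block and set $\eta_{T-1}=g_{T-1}$. We treat one block at a time, conditioning on all other coordinates. By (7.6) and Lemma 7.2, the unit normals $v$ of the section satisfy $\|v\|_\infty\le Cn^{-1/2}$.

Consider a polytope $\Pi=\{x:\langle v_l,x\rangle\le b_l,\ l\le L\}$ with such normals and $L\le n^C$. Put $\varepsilon=n^{-1/20}$, $\beta=\varepsilon^{-1}\log(nL)$ and
$$\Phi(x)=\exp\Bigl(-\sum_le^{\beta(\langle v_l,x\rangle-b_l)}\Bigr).$$
Then $1_{\Pi^{-\varepsilon}}-1/n\le\Phi\le1_{\Pi^\varepsilon}+1/n$. Since $y^re^{-y}$ is bounded for $y\ge0$, we also have $|\partial_\nu^r\Phi|\le C\omega^r$ for $r\le3$, where $\omega=\beta n^{-1/2}$.

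Let $\varphi$ denote $\Phi$ as a function of coordinate $\nu$ alone. As $\xi_\nu'\xi_\nu''=0$,
$$\varphi(\xi_\nu)=\varphi(\xi_\nu')+\varphi(\xi_\nu'')-\varphi(0).$$
Moreover, $|\varphi(x+y)-\varphi(x)-\varphi(y)+\varphi(0)|\le\|\varphi''\|_\infty|xy|$. Making $\xi_\nu'$ and $\xi_\nu''$ independent thus changes $E\varphi(\xi_\nu'+\xi_\nu'')$ by at most
$$C\omega^2E|\xi_\nu'|\,E|\xi_\nu''|\le C\omega^2n^{-1/4}.$$
Next replace $\xi_\nu'-E\xi_\nu'$ by $s_\nu g_\nu$. By Taylor's formula this costs at most $C\omega^3n^{1/4}$. It produces $\eta_\nu$, because $E\xi_\nu'=-E\xi_\nu''$. The extra coordinate for even $T$ costs at most $C\omega^2$. Summing over the block gives
$$|E\Phi(\xi)-E\Phi(\eta)|\le C\beta^3n^{-1/4}\le Cn^{-1/10}\log^3n.$$

By Nazarov's inequality, applied conditionally on the $R_\nu$, moving all $b_l$ by $O(\varepsilon)$ changes $P(\eta\in\Pi)$ by $O(\varepsilon\sqrt{\log n})$. Both block vectors have norm at most $n$ outside an event of probability $C/n$. Lemma 7.3(a) therefore transfers the comparison from polytopes to the section. The total cost of the block is at most $Cn^{-1/21}$. The sum over all blocks is at most $CK^{-1/21}$.

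*Step 3: the large values.* Every coordinate now has a Gaussian component with variance bounded below. These components are kept throughout this step, so Lemma 7.6 applies. Let
$$U_\nu=\xi_\nu''1\{\kappa_\nu|\xi_\nu|\le1\},\qquad t_\nu^2=\operatorname{var}U_\nu,\qquad \ell_\nu=E\min(\kappa_\nu\zeta,\kappa_\nu^3\zeta^3).$$
For each $\nu$ in turn, replace $R_\nu$ by $U_\nu-EU_\nu$. The first derivative bound shows that this costs at most
$$C\kappa_\nu E[|\xi_\nu|1\{\kappa_\nu|\xi_\nu|>1\}]\le C\ell_\nu.$$
Then replace $U_\nu-EU_\nu$ by an independent $N(0,t_\nu^2)$ variable. The third derivative bound shows that this costs at most $C\kappa_\nu^3E|U_\nu|^3\le C\ell_\nu$.

For $x\ge2$, splitting the sum at $\nu=x^2\log x$ gives
$$\sum_{\nu\ge1}\min(\kappa_\nu x,\kappa_\nu^3x^3)\le Cx^2\log x.$$
Distinguishing whether $\zeta\le K^{1/8}$ or not, we obtain
$$\sum_{\nu>2K}\ell_\nu\le K^{3/8}\sum_{\nu>2K}\kappa_\nu^3+C\delta_K\le CK^{-1/8}\log^{3/2}K+C\delta_K.$$

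*Step 4: the variances.* The vector is now Gaussian, with variances $s_\nu^2+t_\nu^2$ for $2K<\nu\le2N$. By (7.8) and $t_\nu^2\le E(\xi_\nu'')^2$, these differ from $\sigma_\nu^2$ by at most $2E[\zeta^21\{\zeta>\nu^{1/4}\}]$. Put $n_0=2K$ and $n_{l+1}=n_l^2$. Apply Lemma 7.4 to each range $n_l<\nu\le n_{l+1}$. The total cost is at most
$$C\sum_{l\ge0}\Bigl(E[\zeta^21\{\zeta^4>n_l\}]\log n_l+n_l^{-1}\Bigr)\le C\delta_K+C/K,$$
because $\sum_{l:n_l<x^4}\log n_l\le8\log x$ for $x\ge1$. ∎

**Proof of Theorem 3.2.** If $\rho_q(S^*,G^*)=o_P(1)$, then $T^{-1/2}S^*(\lfloor Tu\rfloor)$ converges conditionally in law to $\tau B(u)$ for each $u$. The necessity argument for Theorem 3.1(b) uses only this, so (N) follows.

Conversely, assume (N). Weak convergence to a nondegenerate normal law is uniform over convex sets (Ranga Rao [25]). Hence $\Delta_K=o_P(1)$ for fixed $K$, and therefore also for some sequence $K=K_T\to\infty$ with $K=o(T)$. If $\min f>0$ and $\mathcal B.6$ holds, Proposition 7.1, applied conditionally, proves (a).

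Suppose instead that (3.2) holds, without loss of generality with $p\le3$. With probability arbitrarily close to one, the $p$th moments are bounded and $\sigma_\nu^2\ge c$ for all frequencies $k\le\delta T$, for a small fixed $\delta>0$. After Step 1, use the blocks $(n,2n]$ with $n=K,2K,\dots$, but let the first block with $n>\delta T/4$ extend to $N$.

By Lemma 7.2 with $I=(n,2n]$, the unit normals of every block have entries $O(n^{-1/2})$ and carry a fixed share of their norm on $I$. Hence Nazarov's inequality still applies. In Step 2, replace $\xi_\nu$ directly by $\sigma_\nu g_\nu$, at cost $C\omega^p$, and take $\varepsilon=n^{-(p-2)/12}$. Each block then costs $O(n^{-c})$, and Steps 3 and 4 are not needed. This proves (a).

Part (b) follows from Lemma 7.4 with $n=T$ and $\delta=o_P(1/\log T)$. ∎

**Proof of Proposition 3.1.** (a) Let $m=T$ and $L=\lfloor\log\log T\rfloor$. Take Gaussian coefficients with variance $1/2+\nu^2L^{-3/2}$ for $\nu=2,4,8,\dots,2^L$, and variance $1/2$ otherwise. Then (N) holds, and the sum in $\mathcal B.5$ with $\gamma=2$ is at most $L^{-1/2}$.

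The process $X_\xi$ is the sum of a tight process and a lacunary trigonometric polynomial. By Sidon's theorem, the oscillation of the polynomial is at least $cL^{-3/4}\sum_{i\le L}|g_i|$, which tends to infinity in probability. Its degree is $o(T)$, so by Bernstein's inequality its oscillation on the grid also tends to infinity. Thus (3.1) fails.

(b) Let $r_T=(1+1/\log T)^{-1/2}$ and $\xi_\nu=r_T(g_\nu+R_\nu)/\sqrt2$, with all variables independent. Here $R_\nu=\pm(T/\log T)^{1/2}$ with probability $1/(2T)$ each, and $R_\nu=0$ otherwise. The stated assumptions hold.

Define $z_T$ by $TP(g>z_T)=1$. The increments of $G^*$ differ from i.i.d. standard normal variables by $O_P(T^{-1/2})$, uniformly in $t$. Since $z_T^2\sim2\log T$, we have $TP(g>r_Tz_T)\to e$. So the maximal increment $M_T$ of $G^*$ satisfies
$$P(M_T\le z_T)\to e^{-1},\qquad P(M_T\le r_Tz_T)\to e^{-e}. \tag{7.9}$$
All $R_\nu$ vanish with probability tending to $e^{-1}$. Hence
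$$\liminf P^*\bigl(\max_tZ^*(t)\le r_Tz_T\bigr)\ge e^{-2}>e^{-e}.$$

(c) Take $\xi_\nu=r_Tg_\nu/\sqrt2$ and use (7.9). ∎

### 7.5. The resampling schemes

The next lemma combines martingale approximation of Fourier transforms, as in Peligrad and Wu [23], with the two-frequency argument of Freedman and Lane [10]. By Fejér's theorem,
$$E|w(j)|^2=2\pi f(\lambda_j)+o(1)\quad\text{uniformly in }j\not\equiv0\pmod T. \tag{7.10}$$

**Lemma 7.7.** *Let $J=J_T$ be a random integer independent of the data, with $\max_jP(J\equiv j\bmod T)\to0$ and $f(\lambda_J)\ge c>0$. Suppose that for every $\varepsilon>0$ there are stationary ergodic square integrable martingale differences $D_t\in\mathbb R^d$, independent of $J$, and a bounded function $b:\mathbb R\to\mathbb C^d$, such that*
$$\limsup E|w(J)-\widetilde w(J)|^2\le\varepsilon,\qquad\widetilde w(j)=T^{-1/2}\sum_{t=1}^Tb(\lambda_j)^\top D_te^{-\mathrm it\lambda_j}.$$
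*Let $U$ be the real or imaginary part of $w(J)/(\pi f(\lambda_J))^{1/2}$. Then $U^2$ is uniformly integrable. Moreover, $E^*\phi(U)\to E\phi(g)$ in $L^1$ for every continuous $\phi$ with $\phi(x)=O(1+x^2)$.*

*Proof.* Let $J'$ be an independent copy of $J$, and let $L$ be one of $2J$, $2J'$, $J+J'$, $J-J'$. For a stationary integrable sequence $Y_t$ independent of $L$,
$$E\Bigl|T^{-1}\sum_{t=1}^TY_te^{\mathrm it\lambda_L}\Bigr|\to0. \tag{7.11}$$
For bounded $Y_t$, Parseval's identity bounds the second moment by $\|Y_0\|_\infty^2\max_lP(L\equiv l)$. Truncation gives the general case.

Apply (7.11) to the entries of $D_tD_t^\top$. We obtain sets of pairs $(j,j')$, of probability tending to one, on which the corresponding averages tend to zero in $L^1$ uniformly. Take any sequence of such pairs.

A real linear combination, with bounded coefficients, of the real and imaginary parts of $\widetilde w(j)$ and $\widetilde w(j')$ is a sum of martingale differences. The largest term tends to zero in $L^2$. In the sum of squares, the oscillating terms vanish by (7.11), and the others are handled by the ergodic theorem. The martingale central limit theorem (McLeish [20]), applied along subsequences, shows that the four parts are asymptotically independent and normal. Their variances are $E|\widetilde w(j)|^2/2$ and $E|\widetilde w(j')|^2/2$.

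Now use (7.10) and $\bigl|\|w(j)\|_2-\|\widetilde w(j)\|_2\bigr|\le\|w(j)-\widetilde w(j)\|_2$, and let $\varepsilon\to0$. The four normalized parts of $w(J)$ and $w(J')$ converge in law to independent standard normal variables. For bounded continuous $\phi$, and with $U'$ defined from $J'$, it follows that $E\phi(U)\to E\phi(g)$ and
$$E(E^*\phi(U))^2=E[\phi(U)\phi(U')]\to(E\phi(g))^2.$$
Thus $E^*\phi(U)\to E\phi(g)$ in $L^2$. By (7.10), the mean of $|w(J)|^2/(\pi f(\lambda_J))$ tends to 2, the mean of its limit law. This gives uniform integrability, and truncation extends the result to all stated $\phi$. ∎

**Proof of Theorem 4.1.** Assumption $\mathcal B.4$ implies $\mathcal B.5$ and (N). By uniform integrability it also implies (L). For WB it follows from (4.1), which proves (a).

(b) Let $J$ be uniform on $\{1,\dots,N\}$ and $\mathsf P_t=E(\cdot\mid\mathcal F_t)-E(\cdot\mid\mathcal F_{t-1})$. For fixed $d$,
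$$V(t)-\mu=\sum_{l=0}^{d-1}\mathsf P_{t-l}V(t)+E(V(t)-\mu\mid\mathcal F_{t-d}).$$
Take $D_t=(\mathsf P_tV(t+l))_{0\le l<d}$ and $b(\lambda)=(e^{-\mathrm il\lambda})_{0\le l<d}$. The Fourier transform of the first sum differs from $\widetilde w$ by boundary terms of order $T^{-1/2}$ in $L^2$. Parseval's identity, applied to the last term, yields
$$\limsup E|w(J)-\widetilde w(J)|^2\le2\|E(V(0)-\mu\mid\mathcal F_{-d})\|_2^2.$$
The right side tends to zero as $d\to\infty$.

By Lemma 7.7, the empirical law of the residuals computed with $f$ converges to $N(0,1)$ in $d_2$, in probability. Replacing $f$ by $\widehat f$ multiplies the residuals by factors that tend to one uniformly. This and the subsequent standardization preserve the convergence. Hence $\mathcal B.4$ holds.

(c) Let $R_t=V(t)-\mu-D_t$ and $w_R(j)=T^{-1/2}\sum_tR_te^{-\mathrm it\lambda_j}$. Let $n\to\infty$ with $n\le T$. A circular moving sum of $n$ of the variables $R_1,\dots,R_T$ consists of at most two ordinary sums. By (4.2), its second moment is $o(n)$. Parseval's identity for these $T$ moving sums gives
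$$\sum_{j\bmod T}\Bigl|\sum_{l=1}^ne^{\mathrm il\lambda_j}\Bigr|^2E|w_R(j)|^2=o(Tn).$$
The inner sum has modulus at least $2n/\pi$ for $|j|\le T/(2n)$. Therefore
$$\sum_{|j|\le Q}E|w_R(j)|^2=o(Q)\quad\text{whenever }Q\to\infty,\ Q=o(T). \tag{7.12}$$

Fix $M$, and put $k_0=\lceil MT/m\rceil$ and $Q=k_0+CTh_T$. The averaged weights $k_0^{-1}\sum_{k\le k_0}p_{j-k,T}$ are $O(1/Q)$ and vanish for $|j|>Q$. Take $b=1$, and let $J$ be the random offset of LB. By (7.12), the average of $E|w(k+J)-\widetilde w(k+J)|^2$ over $k\le k_0$ tends to zero. Centering of the data affects only the index $j=0$, which contributes $O(1/Q)$.

Hence these errors tend to zero uniformly outside a set of $o(k_0)$ values of $k$. Lemma 7.7 applies to $k+J$ along every sequence of the remaining $k$, and $f(\lambda_{k+J})\to f(0)$ uniformly. For the corresponding indices $\nu$ we obtain three facts: $E|\sigma_\nu^2-\pi f(0)|\to0$ uniformly, the $\xi_\nu^2$ are uniformly integrable, and $\mathcal L^*(\xi_\nu)\to N(0,\pi f(0))$ in probability.

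For all $\nu$ we have $E\sigma_\nu^2\le C$ by (7.10). The expectation of the sum in $\mathcal B.5$ is thus at most $o(1)+CM^{1-\gamma}$, which proves $\mathcal B.5$. If $\theta=0$, uniform integrability gives (L). If $\theta>0$, then $k_0$ is bounded, so the exceptional set is eventually empty and (N) holds. ∎

**Proof of Theorem 4.2.** Let $\beta_0,\beta_1$ be independent and uniform on $[0,1]$, and put
$$U_t=\sqrt2\cos\bigl(2\pi(\sqrt2\,t^2+\beta_1t+\beta_0)\bigr).$$
This process is generated by an ergodic skew shift of the torus. It is centered and uncorrelated, with variance one. Since $\sqrt2$ has bounded partial quotients, a theorem of Hardy and Littlewood [11] gives
$$\sup_x\Bigl|\sum_{t\le T}e^{2\pi\mathrm i(\sqrt2t^2+xt)}\Bigr|\le C\sqrt T.$$
So the Fourier coefficients of $U$ are bounded by an absolute constant.

With $(g_t)$ independent of $U$, let
$$V(t)=g_t+a(U_t-U_{t-1}).$$
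This process is ergodic, being a factor of the product of an ergodic and a Bernoulli system. We have $2\pi f(\lambda)=1+a^2|1-e^{\mathrm i\lambda}|^2$. The partial sums of $V$ differ from those of $g_t$ by a bounded term, so the FCLT holds.

Let $r_\nu$ be the unstandardized residuals computed with $f$. Differencing multiplies a Fourier coefficient by $1-e^{-\mathrm i\lambda_j}$, up to $O(T^{-1/2})$. Hence, for large $T$,
$$|r_\nu|\le(2\pi f_\nu)^{-1/2}|g_\nu'|+C_1, \tag{7.13}$$
where the $g_\nu'$ are i.i.d. standard normal and $C_1$ does not depend on $a$.

We check that standardization is negligible. By orthogonality, the mean of the $r_\nu$ is a linear form in $V$ whose coefficient vector has squared norm $O(1/T)$. As $f$ is bounded, this mean is $o_P(1)$. Further,
$$T^{-1}\sum_{j=1}^T|w(j)|^2\phi(\lambda_j)\xrightarrow{P}\int_0^{2\pi}f\phi.$$
This holds for trigonometric polynomials $\phi$ by the ergodic theorem, and hence for all continuous periodic $\phi$. Taking $\phi=1/(2\pi f)$ shows that the mean of the $r_\nu^2$ tends to one. With (4.1), the standardized residuals are therefore $(1+o_P(1))r_\nu+o_P(1)$, uniformly in $\nu$.

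Assumptions $\mathcal B.1$ and $\mathcal B.2$ hold by construction, and $\mathcal B.3$ follows from (7.13). By (7.13) and Chebyshev's inequality,
$$\limsup E\,P^*(|s_1^*|>C_1+2)\le\frac1\pi\int_0^\pi\frac{d\lambda}{2\pi f(\lambda)}=(1+4a^2)^{-1/2}.$$
For large $a$ this is smaller than $P(|g|>C_1+2)$. Then (N) fails, and Theorem 3.1(b) gives the assertion. ∎

### 7.6. The applications

Let $B_T(t)=\tau\sqrt TB(t/T)$.

**Lemma 7.8.** *Under the assumptions of Section 5 and (N), there is a constant $C_2$ such that for $n\ge(\log T)^{C_2}$,*
$$\sup_{A\in\mathcal A_q(n)}|P^*(S^*\in A)-P(B_T\in A)|=o_P(1).$$

*Proof.* By Theorem 3.2(b) it suffices to compare $G_f$ with $B_T$. Let $s'\mathbf g$ and $s\mathbf g$ be their coefficient vectors, the latter given by (7.3).

The variance of $\sum_ic_iB(t_i/T)$ equals $\int_0^1(\phi-\int\phi)^2$, where $\phi$ is a step function on the circle with jumps $c_i$ at $t_i/T$. All its steps have length at least $n/T$. Consequently the normal $a$ in (7.5) satisfies
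$$\|sa\|^2\ge\tau^2\frac n{2T}\max_ic_i^2. \tag{7.14}$$
For $\nu\le T/\sqrt n$ we have $|s_\nu'/s_\nu-1|\le Cn^{-\alpha/2}$. For larger $\nu$ we use $|a_\nu|\le C\max_i|c_i|/\nu$. Together with (7.14), this gives
$$\|(s'-s)a\|^2\le C(n^{-\alpha}+n^{-1/2})\|sa\|^2.$$
For large $C_2$ the factor on the right is $o(1/\log^2T)$, and Lemma 7.4 applies. ∎

**Proof of Theorem 5.1.** By (5.1), we can couple so that $\max_t|S(t)-B_T(t)|=o_P(T^{1/p})$. By (7.14), the admissible contrasts of $S$ and $B_T$ then differ by
$$o_P(T^{1/p}n_T^{-1/2})=o_P\bigl((\log T)^{-1/2}\bigr)$$
standard deviations of the Gaussian contrast, uniformly. Lemma 7.3(c) with $n=T$ gives $P(S\in A)-P(B_T\in A)\to0$, uniformly over $\mathcal A_q(n_T)$. Now apply Lemma 7.8. ∎

**Proof of Theorem 5.2.** The stated limit holds for $B_T$ (Csörgő and Horváth [6], Theorem 1.3.1). Call $t$ *central* if
$$(\log T)^{C_2}\le\min(t,T-t)\le T/\log T.$$
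The standardized bridge is a time-changed stationary Ornstein–Uhlenbeck process, and the noncentral $t$ correspond to three time intervals of length $O(\log\log T)$. Their maximum is therefore $O_P((\log\log\log T)^{1/2})=o_P(a_T)$. Since $b_T/a_T\sim a_T$, they do not affect the limit. The covariance matrix of $G_f$ is dominated by a multiple of that of $B_T$, so by Anderson's inequality the same bound holds for $G_f$.

Let $K=\lceil\log\log\log T\rceil$, and replace $\xi_\nu$ by $\sigma_\nu g_\nu$ for $\nu\le K$. The modified coefficients satisfy (N) as well as the assumptions of Section 5. The limit holds for them, by Lemma 7.8 for the central $t$ and Theorem 3.2(b) for the others.

By (7.2), undoing the modification changes the standardized statistic at $t$ by at most $O_P(K)(\min(t,T-t)/T)^{1/2}$, uniformly in $t$. This is $o_P(1/a_T)$ for central $t$ and $o_P(a_T)$ for all $t$. ∎
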